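\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\title{A Short Proof of the Capacity of the\\ Diamond Channel with a Noiseless Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Kang and Ulukus determined the capacity of the diamond channel in which one relay sees the channel input, the other sees a noisy version of it, and each has a rate-limited link to the receiver. We give a short, self-contained proof of their theorem. For achievability, we erase the auxiliary random variables at random until they fit the link of the noisy relay. Every node then applies the same sampling rule, and the error analysis reduces to four likelihood ratios. Typical sequences and the covering, packing and Markov lemmas are not needed. The converse follows from two telescoping sums. We also prove the cardinality bounds, with smaller alphabets than in the original statement.
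\end{abstract}

\section{Problem Statement and the Result}
In Schein's diamond channel \cite{Schein}, a transmitter reaches a receiver only through two relays. We consider the case of \cite[Section 3.5]{Schein}, where a noiseless relay observes the channel input $X$, a noisy relay observes the output $Y$, and the relays have separate error-free links to the receiver. Kang and Ulukus \cite{KU} found its capacity, and Lee and Chung \cite{LC} obtained it again within a theorem on tree networks. This paper gives a simpler proof. Beyond the basic properties of entropy, we assume only the weak law of large numbers, Fano's inequality and Carath\'eodory's theorem. Section~\ref{remarks} compares the proofs and identifies the ideas we borrow.

Let $p(y|x)$ be a memoryless channel with finite alphabets $\mathcal X$ and $\mathcal Y$, and write $[m]=\{1,\dots,m\}$. A code of length $n$ consists of four maps
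\[
f:[M]\to\mathcal X^n,\qquad g:\mathcal Y^n\to[\,|g|\,],\qquad h:\mathcal X^n\to[\,|h|\,],\qquad \varphi:[\,|g|\,]\times[\,|h|\,]\to[M].
\]
The message $W$ is uniform on $[M]$, the input is $X^n=f(W)$, and the receiver outputs $\hat W=\varphi(g(Y^n),h(X^n))$.\footnote{The formal definition in \cite{KU} writes $h$ as a function of the message, while the proof there treats $f$ as injective and $h$ as a function of $X^n$. Some such restriction is needed, since otherwise $R=R_2$ would be achievable even for $R_2>\ln|\mathcal X|$. Requiring $f$ to be injective does not change our problem. Messages that share a codeword have success probabilities summing to at most one, so merging them leaves at least $(1-P_e)M$ messages and does not increase $P_e$.}
Let $P_e=\Pr(\hat W\ne W)$. We call a nonnegative triple $(R,R_1,R_2)$ achievable if there are codes, one for each $n$, with $P_e\to0$ and
\[
\ln M\ge nR-o(n),\qquad \ln|g|\le nR_1+o(n),\qquad \ln|h|\le nR_2+o(n).
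\]

\begin{Theo}\label{main}
A triple $(R,R_1,R_2)$ is achievable if and only if
\begin{align}
R&\le I(U;Y)+H(X|U)\label{c1}\\
R_1&\ge I(Y;Z|U,X)\label{c2}\\
R_2&\ge H(X|U,Z)\label{c3}\\
R_1+R_2&\ge R+I(Y;Z|U,X)\label{c4}
\end{align}
hold for a distribution of the form
\begin{equation}
p(u,x,y,z)=p(u,x)\,p(y|x)\,p(z|u,y)\label{form}
\end{equation}
with $|\mathcal U|\le|\mathcal X|+3$ and $|\mathcal Z|\le|\mathcal Y|+2$. Allowing larger finite alphabets gives the same region.
\end{Theo}

This contains \cite[Theorem 1]{KU}, where the bounds are $|\mathcal U|\le|\mathcal X|+4$ and $|\mathcal Z|\le|\mathcal U||\mathcal Y|+3$.

\section{The Achievability}\label{ach}
Suppose that (\ref{c1})--(\ref{form}) hold on some finite alphabets. We first show that, after a change of distribution, we may assume
\begin{equation}
R_1\ge I(U,Z;Y),\qquad R\le I(U;Y)+r,\qquad r\triangleq\min\{H(X|U),\,R_2+I(X;Z|U)\}.\label{red}
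\end{equation}
Put $G=I(U;Y)+I(X;Z|U)$ and $D=I(Y;Z|U,X)$. Since $I(X;Z|U,Y)=0$, we have $I(U,Z;Y)=G+D$. Thus (\ref{red}) consists of (\ref{c1}), $R_1\ge G+D$ and $R\le R_2+G$. The last inequality follows from (\ref{c1}) and (\ref{c3}), so there is nothing to do if $R_1\ge G+D$.

Otherwise, let $\lambda=R_1/(G+D)$. With probability $1-\lambda$, independently of everything else, replace both $U$ and $Z$ by a new erasure symbol. The form (\ref{form}) is preserved, because the new $U$ reveals the erasure. The right side of (\ref{c1}) becomes a convex combination of its old value and $H(X)$, so it does not decrease, as $I(U;Y)\le I(U;X)$. Finally, $G$ and $D$ become $\lambda G$ and $\lambda D$. We now have $R_1=\lambda G+\lambda D$ and, by (\ref{c4}),
\[
R\le R_2+R_1-D\le R_2+\lambda G.
\]
This establishes (\ref{red}).

The code is built from one sampling rule. A \emph{table} $T$ on a finite set is a family of independent exponential random variables $T(s)$ of mean one. For a distribution $P$ on that set, let
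\[
T[P]\triangleq\mathop{\rm argmin}_{s:\,P(s)>0}\ T(s)/P(s),
\]
with ties broken in a fixed order. The next statement is a finite form of the Poisson matching lemma of Li and Anantharam \cite{LA}.

\begin{Lem}\label{match}
Let $P$ and $Q$ be distributions with $P(s),Q(s)>0$. Then
\[
\Pr(T[P]=s)=P(s),\qquad \Pr\big(T[Q]\ne s\,\big|\,T[P]=s\big)\le P(s)/Q(s).
\]
\end{Lem}
\emph{Proof}: For any weights $w_t\ge0$, conditioning on $T(s)$ gives
\[
\Pr\big(T(t)>w_tT(s)\text{ for all }t\ne s\big)=\mathbb E\,e^{-T(s)\sum_{t\ne s}w_t}=\frac1{1+\sum_{t\ne s}w_t}.
\]
The choice $w_t=P(t)/P(s)$ proves the first claim. For $w_t=P(t)/P(s)+Q(t)/Q(s)$, the event implies $T[P]=T[Q]=s$, and its probability is at least $(1/P(s)+1/Q(s))^{-1}\ge P(s)(1-P(s)/Q(s))$. \hfill$\Box$

\medskip
Below, $p_U$, $p_{X|U}$, etc.\ denote $n$-fold product distributions, defined arbitrarily when the condition has probability zero. We write $\delta_a$ for the point mass at $a$, and $\pi$ for the uniform distribution on the relevant index set.

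\emph{Random codebook generation}: Fix $\eta>0$ and let
\begin{align*}
M_a&=\lceil e^{n(I(U;Y)-\eta)}\rceil, & M_b&=\lceil e^{n(r-\eta)}\rceil,\\
L_1&=\lceil e^{n(I(Y;Z|U)+\eta)}\rceil, & L_2&=\lceil e^{n(R_2+\eta)}\rceil.
\end{align*}
The message is $W=(W_a,W_b)\in[M_a]\times[M_b]$. The codebook consists of three independent tables: $T_1$ on $\mathcal U^n\times[M_a]$, $T_2$ on $\mathcal X^n\times[M_b]\times[L_2]$, and $T_3$ on $\mathcal Z^n\times[L_1]$.

\emph{Encoding at the transmitter}: Compute
\begin{align}
(U^n,W_a)&=T_1[\,p_U\times\delta_{W_a}],\tag{D1}\\
(X^n,W_b,K_2)&=T_2[\,p_{X|U}(\cdot|U^n)\times\delta_{W_b}\times\pi],\tag{D2}
\end{align}
and transmit $X^n$.

\emph{Processing at the noisy relay}: Compute
\begin{align}
(\hat U^n,\hat W_a)&=T_1[\,p_{U|Y}(\cdot|Y^n)\times\pi],\tag{G1}\\
(Z^n,K_1)&=T_3[\,p_{Z|UY}(\cdot|\hat U^n,Y^n)\times\pi],\tag{D3}
\end{align}
and forward $g(Y^n)=(\hat W_a,K_1)$.

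\emph{Processing at the noiseless relay}: Forward $h(X^n)=\hat K_2$, the last coordinate of
\begin{equation}
T_2[\,\delta_{X^n}\times\pi\times\pi].\tag{G2}
\end{equation}

\emph{Decoding}: Obtain $\tilde U^n$ from $\hat W_a$ by the rule (D1), compute
\begin{align}
(\hat Z^n,K_1)&=T_3[\,p_{Z|U}(\cdot|\tilde U^n)\times\delta_{K_1}],\tag{G3}\\
(\hat X^n,\hat W_b,\hat K_2)&=T_2[\,p_{X|UZ}(\cdot|\tilde U^n,\hat Z^n)\times\pi\times\delta_{\hat K_2}],\tag{G4}
\end{align}
and output $(\hat W_a,\hat W_b)$.

\emph{Probability of error}: Call (D1)--(D3) \emph{draws} and (G1)--(G4) \emph{guesses}. There is exactly one draw from each table. A guess is correct if it equals the draw from the same table. Consider an ideal run, with the same message, tables and channel output, in which $\hat U^n,\tilde U^n,\hat Z^n,\hat K_2$ are replaced on all right sides by $U^n,U^n,Z^n,K_2$. If all four guesses are correct in the ideal run, then the actual run agrees with it step by step, and $\hat W=W$. It therefore suffices to analyze the ideal run.

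In that run, the table of each draw is independent of the distribution supplied to it. By the first claim of Lemma~\ref{match}, $(U^n,X^n,Y^n,Z^n)$ is exactly i.i.d.\ with distribution (\ref{form}).

Represent $Y^n$ as a function of $X^n$ and independent noise, and condition on a possible value of $(W,U^n,X^n,Y^n,Z^n,K_1,K_2)$. This value fixes the distribution $P$ and the outcome $s$ of every draw, as well as the distribution $Q$ of every guess. The conditioning event is an intersection of five independent events: one for $W$, one for the noise, and one of the form $\{T_j[P]=s\}$ for each table. So the second claim of Lemma~\ref{match} applies, and each guess fails with conditional probability at most $\rho=P(s)/Q(s)$. The four ratios are listed below. Their limits follow from the weak law of large numbers, with $t^+=\max\{t,0\}$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
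\text{guess}&\text{draw}&\rho&\text{limit in probability of }\frac1n\ln\rho\\ \hline
\text{(G1)}&\text{(D1)}&\dfrac{M_a\,p(U^n)}{p(U^n|Y^n)}&(I(U;Y)-\eta)^+-I(U;Y)\\
\text{(G2)}&\text{(D2)}&M_b\,p(X^n|U^n)&(r-\eta)^+-H(X|U)\\
\text{(G3)}&\text{(D3)}&\dfrac{p(Z^n|U^n,Y^n)}{L_1\,p(Z^n|U^n)}&-\eta\\
\text{(G4)}&\text{(D2)}&\dfrac{M_b\,p(X^n|U^n)}{L_2\,p(X^n|U^n,Z^n)}&(r-\eta)^+-R_2-I(X;Z|U)-\eta
\end{array}
\]
When the limit is negative, the failure probability is at most $\mathbb E\min\{1,\rho\}\to0$. By the definition of $r$, all the limits are negative, except the first when $I(U;Y)=0$ and the second when $H(X|U)=0$. In these cases $M_a=1$ or $M_b=1$, respectively, and the guess in question has $Q=P$, so it cannot fail.

Hence $P_e$, averaged over the tables, tends to zero. For each $n$, fix tables that do at least as well as the average. By (\ref{red}), the resulting deterministic code has
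\[
M=M_aM_b\ge e^{n(R-2\eta)},\qquad |g|=M_aL_1\le4e^{n(R_1+\eta)},\qquad |h|=L_2\le2e^{n(R_2+\eta)}.
\]
Letting $\eta\to0$ sufficiently slowly with $n$ proves achievability.

\section{The Converse}
Take codes achieving $(R,R_1,R_2)$. For the code of length $n$, put $Z=g(Y^n)$ and $K=h(X^n)$. We turn $X^n$ into $Y^n$ one letter at a time, by defining
\[
V_i\triangleq(Y^i,X_{i+1}^n),\qquad U_i\triangleq(Y^{i-1},X_{i+1}^n).
\]
Thus $V_0=X^n$ and $V_n=Y^n$. Up to the order of coordinates, $(U_i,X_i)=V_{i-1}$ and $(U_i,Y_i)=V_i$. Let $J$ be uniform on $[n]$ and independent of everything else, and set $U=(J,U_J)$, $X=X_J$ and $Y=Y_J$.

Given $(U_i,X_i)$, the letter $Y_i$ has distribution $p(\cdot|X_i)$. Given $(U_i,X_i,Y_i)$, the remaining outputs $Y_{i+1}^n$ have distribution $\prod_{j>i}p(\cdot|X_j)$, so the distribution of $Z$ depends only on $(U_i,Y_i)$. Hence $(U,X,Y,Z)$ satisfies (\ref{form}), and in particular $I(Y;Z|U,X)=H(Z|U,X)-H(Z|U,Y)$. Two sums now telescope:
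\begin{align}
n[H(X|U)-H(Y|U)]&=\sum_{i=1}^n[H(V_{i-1})-H(V_i)]=H(X^n)-H(Y^n),\label{t1}\\
nI(Y;Z|U,X)&=\sum_{i=1}^n[H(Z|V_{i-1})-H(Z|V_i)]=H(Z|X^n).\label{t2}
\end{align}
Fano's inequality, applied to the estimates $\hat W$ of $W$ and $f(\hat W)$ of $X^n$, gives
\begin{align}
I(X^n;Z,K)&\ge I(W;\hat W)\ge(1-P_e)\ln M-\ln2\ge nR-o(n),\label{f1}\\
H(X^n|Z,K)&\le\ln2+nP_e\ln|\mathcal X|=o(n).\label{f2}
\end{align}
Consequently,
\begin{align*}
nR-o(n)&\le H(X^n)\overset{1}{\le}n[I(U;Y)+H(X|U)],\\
\ln|g|&\ge H(Z|X^n)\overset{2}{=}nI(Y;Z|U,X),\\
\ln|h|&\ge I(X^n;K|Z)\overset{3}{\ge}nH(X|U,Z)-o(n),\\
\ln|g|+\ln|h|&\ge I(X^n;Z,K)+H(Z|X^n)\overset{4}{\ge}nR+nI(Y;Z|U,X)-o(n).
\end{align*}
The first line starts from (\ref{f1}), and the other three start from lower bounds on $H(Z)$, $H(K)$ and $H(Z,K)$. The numbered steps use
\begin{enumerate}
\item identity (\ref{t1}) and $H(Y^n)\le nH(Y|J)\le nH(Y)$;
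\item identity (\ref{t2});
\item inequality (\ref{f2}) and $H(X^n|Z)=\sum_iH(X_i|X_{i+1}^n,Z)\ge\sum_iH(X_i|U_i,Z)$;
\item inequality (\ref{f1}) and identity (\ref{t2}).
\end{enumerate}
Thus (\ref{c1})--(\ref{c4}) hold up to $o(1)$.

It remains to bound the alphabets and pass to the limit. We use Carath\'eodory's theorem in this form: if a system of $k$ linear equations has a nonnegative solution, then it has one with at most $k$ nonzero entries.

First keep $p(x,y,z|u)$ fixed and regard the weights $p(u)$ as unknowns. Preserving
\[
p(x)\ \ (x\in\mathcal X),\qquad H(X|U)-H(Y|U),\qquad H(X|U,Z),\qquad I(Y;Z|U,X)
\]
takes $|\mathcal X|+3$ linear equations. These also preserve the total weight and $H(Y)$, and hence the right sides of (\ref{c1})--(\ref{c4}). So $|\mathcal X|+3$ values of $U$ suffice.

Next, for each $u$, write $p(x,y,z|u)=p(z|u)p(y|u,z)p(x|u,y)$ and keep the last two factors fixed. Preserving
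\[
p(y|u)\ \ (y\in\mathcal Y),\qquad H(X|Z,U=u),\qquad H(Y|X,Z,U=u)
\]
takes $|\mathcal Y|+2$ linear equations in the weights $p(z|u)$. These preserve $p(u,x,y)$, the form (\ref{form}) and the right sides of (\ref{c1})--(\ref{c4}). So $|\mathcal Y|+2$ values of $Z$ suffice for each $u$. Every term involving $Z$ is conditioned on $U$, so we may relabel these values by elements of $[\,|\mathcal Y|+2\,]$ separately for each $u$.

On these fixed alphabets the distributions (\ref{form}) make up a compact set, and entropy is continuous. Any limit point as $n\to\infty$ therefore satisfies (\ref{c1})--(\ref{c4}). This completes the proof of Theorem~\ref{main}.

\section{Remarks}\label{remarks}
We close by relating the proof to earlier work.
\begin{enumerate}
\item The achievability proof of Kang and Ulukus \cite{KU} uses strong typicality, a conditional rate-distortion code, a Markov lemma step to make $X^n$ jointly typical with $Z^n$, two packing estimates, and time sharing between two codes. The proof of Lee and Chung covers more networks. Its step for a single branching node \cite[Lemma 2]{LC} uses the covering, packing, conditional typicality and joint typicality lemmas, and its decoder searches over messages and compression indices together. Here the erasure lets one code, with successive decoding, reach the whole region, and Lemma~\ref{match} is the only coding lemma. No Markov lemma is needed because the ideal run has exactly the intended distribution.

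In the converse, we keep the auxiliary random variables of \cite{KU}. The bound on $R_1$ is derived there by a separate chain of fourteen steps. Here it is read off from (\ref{t2}), which also gives the sum-rate bound. The cardinality bounds, for which \cite{KU} refers to an argument in another paper, are proved above by the usual support-reduction method.

\item The tools are known, and our contribution is their arrangement into the proof above. Partial decoding followed by compression goes back to Cover and El Gamal \cite[Theorem 7]{CE}, and its optimality for this channel is the discovery of \cite{KU}. The conditions (\ref{red}) correspond to the corner point $a'$ of \cite{KU}, and erasing $U$ and $Z$ together takes the place of the time sharing there. Erasing a compression variable to meet a link constraint is a familiar device in compress-and-forward; see \cite[Chapter 16]{EK}.

The rule $T[P]$ is the finite case of the Poisson functional representation of Li and El Gamal \cite{LE}. Its use in place of both packing and covering is due to Li and Anantharam \cite{LA}. Liu and Li \cite{LL} extended the method, with a comparison of ideal and actual distributions, to general acyclic networks. Their framework handles simultaneous decoding by a further refinement lemma, which the reduction to (\ref{red}) lets us avoid.

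Identity (\ref{t1}) is a classical form of the Csisz\'ar sum identity; see \cite[Section 3.3]{CK}, and \cite{Kramer} for the telescoping point of view. An equivalent of (\ref{t2}) occurs within the sum-rate bound of \cite{KU} and in \cite[Lemma 3]{LC}.

\item The proof shows that (\ref{red}) is also necessary and sufficient for achievability. For given link rates, the capacity is therefore
\[
\max\Big\{I(U;Y)+\min\{H(X|U),\,R_2+I(X;Z|U)\}\ :\ I(U,Z;Y)\le R_1\Big\},
\]
over distributions (\ref{form}) on finite alphabets. Also, Section~\ref{ach} does not use (\ref{c2}), so for nonnegative rates this condition can be dropped from Theorem~\ref{main}. This agrees with the min-cut expression of Lee and Chung, who discuss other equivalent forms in \cite[Section VI]{LC}.
\end{enumerate}

\end{document}
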